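# Energy barrier and tunneling time for Toom's cellular automata in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider monotone two-state cellular automata with Toom's neighborhood on the $d$-dimensional torus of side $L$, perturbed by small independent noise. Let $k+1\ge 2$ be the least number of ones among the inputs that can produce the output one. We prove that exactly $L^k$ errors are needed to leave the all-zero phase permanently. Under one-sided noise of rate $p$, the logarithm of the mean tunneling time is $L^k(\log(1/p)+O(1))$, uniformly in $L$. For threshold rules we also determine the order of the logarithms of the tunneling and mixing times under two-sided noise with arbitrary bias. In particular, Toom's majority rule in even dimension $d$ has mixing time $\varepsilon^{-\Theta(L^{d/2})}$ at noise level $\varepsilon$, whereas contour estimates give only the lower bound $e^{cL}$.

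## 1 Introduction

A finite system with two stable phases stays in one of them for a long time, until a rare fluctuation carries it to the other. Two questions are usually asked about this *tunneling*. The first concerns the *energy barrier*, the least cost of such a fluctuation. The second concerns the *tunneling time* and the related *mixing time*. When the volume is fixed and the noise vanishes, the second question reduces to a deterministic optimization problem [12]. When the noise is fixed and the volume grows, the number of possible fluctuations matters as well.

In this paper we study both questions for Toom's automata. Each site of a torus of side $L$ carries a spin $0$ or $1$. At each step, every spin is replaced by a monotone function of itself and of one neighbor in each coordinate direction, and errors occur independently. The planar majority rule of this kind is the North-East-Center model, which has two stable phases even under biased noise [15, 2]. These dynamics are not reversible and come with no Hamiltonian, so the cost of a trajectory is the number of errors it uses.

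Our goal is to find the tunneling time in every dimension at fixed small noise. It is governed by an integer $k$, which is one less than the least number of ones that can force the output one. We prove the following.

- (a) For every monotone rule on this neighborhood, the energy barrier is exactly $L^k$.
- (b) Under one-sided noise of rate $p$, the mean tunneling time is $p^{-L^k}$ up to a factor $C^{L^k}$, where $C$ depends only on the dimension.
- (c) For threshold rules, the order $L^k$ persists under two-sided noise.

For the majority rule in even dimension $d$ we have $k=d/2$. Hence for $d\ge4$ the exponent lies strictly between the linear order $L$ of contour estimates and the surface order $L^{d-1}$ of the Ising model.

The method is as follows. A Toom contour winding around the torus needs only about $L$ errors. When $k\ge2$, such contours appear very many times before the transition, so the lower bound cannot come from excluding them. Instead we cut space-time into families of $L^{k-1}$ parallel *sheets*, each of which resists fewer than $L$ errors whatever happens outside it. A few intact sheets restore the phase on the whole torus. We then show that the process often returns to configurations from which parallel sheets fail rarely and independently. For the upper bound under two-sided noise, we place errors near the $k$-dimensional faces of a space-time cone and show that they drive the old phase out of the cone.

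*Related work.* Toom [15] characterized the monotone automata with a stable phase in infinite volume; see [14] for a recent account. Exponential lifetime bounds on finite tori were obtained by Gács and Reif [8] and by Berman and Simon [3]. In the version of Gács [7], the planar rule has lifetime at least $(c\,\varepsilon^{-1/12})^{L}$. Fernández and Toom [6] treated one-sided noise for a class of rules that includes the majority rules studied here. They showed that a ball of radius $R$ is filled with ones with stationary probability at least $e^{-CR^{d-1}}$, and Ponselet [13] proved a matching bound in the plane. Lifetimes of Toom's rule and of related rules are studied numerically in [16, 11, 17]. To our knowledge, no lower bound growing faster than $e^{CL}$ was known for both phases of any of the rules considered here.

We borrow several ideas. Lemma 4.1 is a form of Toom's contour lemma, with the poles and linear forms of [15, 3, 7]. We prove it because we need its exact constant. The use of bootstrap closures together with Toom contours appears in [9]. Lowering the threshold by restricting to a slice is a standard device in bootstrap percolation [4, 5]. The order $L^{r-1}$ is known for smallest percolating sets in unoriented $r$-neighbor models [1]; see also [10]. Lemma 5.1 extends the invariant lines of [6], and the cone of Section 6 is related to their "spider".

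The paper is organized as follows. Section 2 defines the model and Section 3 states the results. Section 4 contains the contour estimates. In Section 5 we prove the results on the barrier and on one-sided noise, and in Section 6 those on two-sided noise.

## 2 Model description

Fix $d\ge2$ and $L\ge3$, and put $n:=d+1$ and $\Lambda:=(\mathbb Z/L\mathbb Z)^d$. We identify a configuration in $\{0,1\}^\Lambda$ with its set of ones, and write $\mathbf 0$ and $\mathbf 1$ for the constant configurations. Let $a_0:=0$, and let $a_1,\dots,a_d$ be the unit vectors. A *rule* is a non-constant nondecreasing function $f:\{0,1\}^n\to\{0,1\}$.

Each point of the space-time $\mathbb V:=\Lambda\times\mathbb Z$ belongs, independently of the others, to a set $E$ with probability $p$, to a disjoint set $E'$ with probability $q$, and to neither otherwise. Given $X_0$, we define for $t\ge1$

$$
X_t(x):=\begin{cases}1,&(x,t)\in E,\\ 0,&(x,t)\in E',\\ f\big(X_{t-1}(x-a_0),\dots,X_{t-1}(x-a_d)\big),&\text{otherwise.}\end{cases}\tag{2.1}
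$$

The noise is *one-sided* when $q=0$.

A *one-set* of $f$ is a set of inputs such that $f=1$ whenever they all equal $1$. We let $r$ be the least size of a one-set and put

$$k:=r-1.$$

The *threshold rule* $f_r$ outputs $1$ if and only if at least $r$ inputs equal $1$. Exchanging zeros and ones swaps $p$ and $q$ and turns $f$ into its *dual* rule. The dual of $f_r$ is $f_{d+2-r}$, whose exponent is $d-k$. For even $d$, the self-dual rule $f_{d/2+1}$ is *Toom's majority rule*.

Throughout, $C$ denotes a large constant that may change from line to line, and $\varepsilon_0>0$ is a small constant. Both depend only on $d$.

## 3 Energy barrier and tunneling time

### 3.1 Definitions and notations

#### 3.1.1 Model-independent definitions and notations

These definitions make sense for a rule with any finite neighborhood.

- The *energy barrier* $\Gamma$ is the least size of a finite set $E\subset\Lambda\times\{1,2,\dots\}$ such that the trajectory with $X_0=\mathbf 0$ and $E'=\varnothing$ satisfies $X_t\ne\mathbf 0$ for all large $t$.
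- For $0<\delta\le1$ and $X_0=\mathbf 0$, we set $\tau_\delta:=\min\{t:|X_t|\ge\delta|\Lambda|\}$. Thus $\tau_1$ is the hitting time of $\mathbf 1$.
- When $p,q>0$, the chain has a unique stationary law $\mu$. The *mixing time* $t_{\rm mix}$ is the first $t$ at which the law of $X_t$ is within $1/4$ of $\mu$ in total variation for every $X_0$.

#### 3.1.2 Model-dependent definitions and notations

- For $w=(w_0,\dots,w_d)\in\mathbb Z^n$, let $t(w):=\sum_iw_i$. The map
$$\pi(w):=\big((w_1,\dots,w_d)\bmod L,\ t(w)\big)$$
is a homomorphism onto $\mathbb V$, with kernel $\mathcal L:=\{Ly:y\in\mathbb Z^n,\ t(y)=0\}$. Hence each $v\in\mathbb V$ has a time $t(v)\in\mathbb Z$ and coordinates $v_0,\dots,v_d\in\mathbb Z/L\mathbb Z$.
- We write $e_0,\dots,e_d$ both for the unit vectors of $\mathbb Z^n$ and for their images in $\mathbb V$. The *predecessors* of $v$ are the $n$ points $v-e_i$. They are the inputs of $v$ in (2.1).
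- A *backward path* is a sequence of points, each of which is a predecessor of the previous one.
- A *level* is the set of points with a given time. For $S\subset\mathbb V$, we denote by $S_t$ its part at time $t$ and by $S(s,t]$ its part with times in $(s,t]$.
- A *line* is a set of $L$ points obtained by fixing the time and the coordinates $v_1,\dots,v_{d-1}$.
- Two points are *adjacent* if their difference lies in $\pi(\{-1,0,1\}^n)$. Connected subsets of $\mathbb V$ refer to this relation.
- The *closure* $[S]$ is the smallest superset of $S$ that contains every point having at least two predecessors in it. A point of $[S]\setminus S$ has at least two predecessors in $[S]$, and a point outside $[S]$ has at most one.

### 3.2 Main results

#### 3.2.1 General rules

**Theorem 3.1** (Energy barrier). *For every rule, $\Gamma=L^k$.*

**Theorem 3.2** (Tunneling time). *Let $f$ be a rule with $k\ge1$, and let $0<p\le\varepsilon_0$. For every $q$, every $0<\delta\le1$ and every integer $t\ge0$,*

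$$\mathbb P(\tau_\delta\le t)\le t\,(Cp^{\delta})^{L^k}.\tag{3.1}$$

*If $q=0$, then*

$$(Cp)^{-L^k}\le\mathbb E\,\tau_1\le L^d\,p^{-L^k}.\tag{3.2}$$

No relation between $p$ and $L$ is assumed. By monotonicity, (3.1) also holds when an adversary chooses the spins at the points of $E$. For the North-East-Center model, (3.2) gives the optimal power $p^{-L}$.

#### 3.2.2 Threshold rules with two-sided noise

**Theorem 3.3** (Tunneling and mixing times under two-sided noise). *Let $f=f_r$ with $2\le r\le d$, and let $0<p,q\le\varepsilon_0$. Then*

$$p^{-L^k/4}\le\mathbb E\,\tau_{1/2}\le p^{-CL^k}.$$

*Moreover, setting $\Phi:=\min\{L^k\log(1/p),\ L^{d-k}\log(1/q)\}$, we have*

$$\Phi/4\le\log t_{\rm mix}\le C\Phi.$$

**Corollary 3.1** (Selection of the phase). *In the setting of Theorem 3.3, suppose that $k<d/2$ and fix $p$ and $q$. Then $\mu(\{\xi:|\xi|\ge L^d/2\})\to1$ as $L\to\infty$, however large $q/p$ is.*

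#### 3.2.3 Toom's majority rule

**Corollary 3.2** (Majority rule). *Let $d$ be even.*

*(a) Both phases of Toom's majority rule have energy barrier $L^{d/2}$. For $0<p,q\le\varepsilon_0$ and $\varepsilon:=\max\{p,q\}$,*

$$\varepsilon^{-L^{d/2}/4}\le t_{\rm mix}\le\varepsilon^{-CL^{d/2}}.$$

*(b) Consider any non-constant monotone rule with at most $d+2$ inputs, with an arbitrary neighborhood, on a torus of side $L$ and of any dimension $d'$. Either this rule or its dual satisfies $\Gamma\le L^{d/2}$ and, for $q=0$, $\mathbb E\,\tau_1\le L^{d'}p^{-L^{d/2}}$.*

Thus the majority rule is an optimal monotone memory for its number of inputs. We do not identify the sharp constant in the exponent under two-sided noise, and we do not treat asynchronous updates.

## 4 Geometric properties of closures

An *explanation graph* is a finite subset $G$ of $\mathbb Z^n$ or of $\mathbb V$ in which each point either is a *source* or is assigned two distinct predecessors in $G$, called its *parents*. The edges of $G$ join each point to its parents.

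**Lemma 4.1.** *Let $G\subset\mathbb Z^n$ be a connected explanation graph and let $u,u'\in G$. There is a set $U\subset G$, connected by edges of $G$ and containing $u$ and $u'$, whose number $m$ of sources satisfies $|U|\le(n+2)m$. If $t(u)=t(u')$, then also $m\ge1+\frac12\|u-u'\|_1$.*

*Proof.* Let $\lambda_i(w):=w_i-t(w)/n$, so that $\sum_i\lambda_i=0$. For a tuple of *poles* $\mathbf u=(u^0,\dots,u^d)\in G^n$, set $\sigma(\mathbf u):=\sum_i\lambda_i(u^i)$. We claim that some $U\subset G$, connected by edges of $G$, contains all the poles and satisfies

$$\ell:=|U|-(2m-1)\ge0,\qquad \sigma(\mathbf u)+\ell/n\le m-1.\tag{4.1}$$

We use induction on $|G|$. Let $v\in G$ have maximal time, so that $v$ is not a parent. If $v$ is a source, then $G=\{v\}$ and we take $U=G$.

Otherwise let $a$ and $b$ be the parents of $v$. Every component of $G\setminus\{v\}$ contains $a$ or $b$. Replace each pole $u^i$ equal to $v$ by a parent different from $v-e_i$. This raises $\lambda_i(u^i)$ by $1/n$. Call the new tuple $\mathbf u'$.

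*Case 1: all the poles of $\mathbf u'$ lie in one component of $G\setminus\{v\}$.* Take the set given by induction in this component, and add $v$ if some pole was moved. In that event $\ell$ grows by one, while $\sigma(\mathbf u)\le\sigma(\mathbf u')-1/n$. Hence (4.1) holds.

*Case 2: there are two components $G_a\ni a$ and $G_b\ni b$, and both contain poles of $\mathbf u'$.* Let $J$ be the set of indices of the poles in $G_a$. Form $\mathbf u_a$ by moving the poles in $G_b$ to $a$, and $\mathbf u_b$ by moving the poles in $G_a$ to $b$. Since $b-a$ is a difference of two unit vectors,

$$\sigma(\mathbf u_a)+\sigma(\mathbf u_b)=\sigma(\mathbf u')+\sum_{i\in J}\lambda_i(b-a)\ge\sigma(\mathbf u)-1.$$

Induction gives sets $U_a\ni a$ and $U_b\ni b$. The set $U:=U_a\cup U_b\cup\{v\}$ has $m=m_a+m_b$ and $\ell=\ell_a+\ell_b$, so (4.1) follows. This proves the claim.

Now choose a nonempty proper set $J$ of indices such that $\lambda_i(u-u')\ge0$ for $i\in J$ and $\lambda_i(u-u')\le0$ for $i\notin J$. Put the poles with index in $J$ at $u$ and the others at $u'$. Then $\sigma=\frac12\sum_i|\lambda_i(u-u')|\ge0$. By (4.1), $\ell\le n(m-1)$ and $m\ge1+\sigma$, which gives both assertions. ∎

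A *witness* for a finite set $S\subset\mathbb V$ is a nonempty connected set $U$ with $|U|\le(n+2)|U\cap S|$. Its *weight* is $|U\cap S|$. We call $S$ *tame* if all its witnesses have weight less than $L$. Put

$$D:=(n+2)L.$$

**Lemma 4.2.** *Let $S$ be tame.*

*(a) The closure $[S]$ contains no backward path with $D$ points.*

*(b) If $P$ is a line, there are disjoint witnesses, each meeting $P$, of total weight at least $|P\cap[S]|$.*

*(c) If $P$ is finite and $P\cap[S]$ meets $j$ levels, there are disjoint witnesses, each meeting $P$, of total weight at least $j/(n+2)$.*

*Proof.* Let $G$ be the part of $[S]$ up to a time later than all the points under consideration. Make $G$ an explanation graph whose sources are its points in $S$.

We first lift $G$ to $\mathbb Z^n$. That is, we choose $\tilde v\in\pi^{-1}(v)$ for each $v\in G$ so that a parent $v-e_i$ of $v$ is lifted to $\tilde v-e_i$. Add the points in order of increasing time, lifting sources arbitrarily. Suppose that the next point has parents $a=v-e_i$ and $b=v-e_{i'}$. We need the vector $y:=\tilde a+e_i-\tilde b-e_{i'}\in\mathcal L$ to vanish.

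If $a$ and $b$ lie in different components of the current graph, we translate the lift of one component to achieve this. If they lie in the same component and $y\ne0$, then $\|y\|_1\ge2L$, so $\|\tilde a-\tilde b\|_1\ge2L-2$. Lemma 4.1 then gives a witness of weight at least $L$, which is impossible. Hence the lift exists, and Lemma 4.1 applies in each component of $G$.

(a) Suppose that there is such a path. Let $u_1$ be its first point and let $u_1'$ be its last point in the component of $u_1$. Let $u_2$ be the point after $u_1'$, and continue in this way. The pairs $u_i,u_i'$ lie in distinct components. Lemma 4.1 gives disjoint witnesses $U_i\ni u_i,u_i'$. Each edge of $G$ changes the time by one, so $|U_i|\ge t(u_i)-t(u_i')+1$. The union of the $U_i$ is therefore a witness with at least $D$ points. Its weight is at least $L$, a contradiction.

(b) Suppose that a component contains $j'\ge1$ points of $P$. Their lifts have the same time and distinct last coordinates. Hence two of them are at $\ell^1$-distance at least $2(j'-1)$. Lemma 4.1 gives a witness of weight at least $j'$ in this component that meets $P$. We sum over the components.

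(c) Suppose that a component meets $P$ in $j'\ge1$ levels. Apply Lemma 4.1 to the earliest and the latest of these points. The resulting witness has at least $j'$ points, hence weight at least $j'/(n+2)$. We sum again. ∎

**Lemma 4.3.** *Let $S$ be a random subset of $R$ consecutive levels, containing each point independently with probability $\varepsilon\le\varepsilon_0$. For every real $j>0$ the following hold.*

*(a) $\mathbb P(S\text{ is not tame})\le R\,(C\varepsilon)^L$.*

*(b) For every line $P$, $\ \mathbb P(S\text{ is tame},\ |P\cap[S]|\ge j)\le C^L\varepsilon^j$.*

*(c) For every finite connected set $P$,*
$$\mathbb P(S\text{ is tame},\ P\cap[S]\text{ meets at least }j\text{ levels})\le C^{|P|}\varepsilon^{j/(n+2)}.$$

*Proof.* A connected set with at most $N$ points that contains a given point $o$ is the range of a lazy walk of $2N$ steps from $o$. So there are at most $9^{nN}$ such sets, and each has at most $2^N$ subsets.

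Fix $b\ge0$ and $m_0>0$. Consider the event that, for some $m\ge m_0$, a connected set containing $o$ has at most $b+(n+2)m$ points and contains $m$ points of $S$. With $C_0:=(2\cdot9^n)^{n+2}$, its probability is at most

$$\sum_{m\ge m_0}C_0^{\,b+m}\varepsilon^m\le2C_0^{\,b}(C_0\varepsilon)^{m_0}.$$

For (a), take $b=0$ and $m_0=L$, and sum over the $RL^d$ choices of $o$. For (b) and (c), we may assume that $j\le|P|$. Apply the bound with $b=|P|$ to the union of $P$ and the witnesses of Lemma 4.2. ∎

## 5 Energy barrier and tunneling time for general rules

### 5.1 A persistent set of ones

**Lemma 5.1.** *Consider a non-constant monotone rule with any neighborhood on a torus of side $L$ and dimension $d'$. If it has a one-set of size $k+1$, then $\Gamma\le L^k$ and, for $q=0$, $\mathbb E\,\tau_1\le L^{d'}p^{-L^k}$.*

*Proof.* Let the one-set consist of the inputs $x-b_0,\dots,x-b_k$. The subgroup $H$ generated by the differences $b_i-b_0$ has at most $L^k$ elements. Suppose that $E'=\varnothing$ and that the coset $y+tb_0+H$ consists of ones at time $t$. Then $y+(t+1)b_0+H$ consists of ones at time $t+1$. Hence $\Gamma\le|H|$.

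There are at most $L^{d'}$ such moving cosets. Each is entirely covered by $E$ after a geometric time of mean $p^{-|H|}$, and $\tau_1$ is at most the sum of these times. ∎

### 5.2 Sheets and restoration of the phase

Assume that $k\ge1$, and let $X\subset\mathbb V$ be the set of all ones of the trajectory. We use only the following consequence of (2.1):

$$\text{each }v\in X\setminus E\text{ with }t(v)\ge1\text{ has at least }k+1\text{ predecessors in }X.\tag{5.1}$$

For $0\le j\le k-1$, a *flat of order $j$* is a set

$$F=\{v\in\mathbb V: v_i=c_i\text{ for all }i\in J\},\qquad J\subset\{0,\dots,d\},\quad |J|=j.$$

A point of $F$ has exactly $j$ predecessors outside $F$. Fixing one more coordinate $i\notin J$ splits $F$ into $L$ disjoint *subflats in direction $i$*. The only flat of order $0$ is $\mathbb V$. A *sheet* is a flat of order $k-1$.

Fix a time window $[s,s+W]$ with $s\ge0$. For a configuration $\xi$ placed at time $s$ and a sheet $F$, define

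$$K_F(\xi):=\big[(\xi\cup E(s,s+W])\cap F\big].$$

By (5.1), a point of $(X\cap F)\setminus E$ at a positive time has at least two predecessors in $X\cap F$. Induction on time gives

$$X_t\cap F\subset K_F(X_s)\qquad\text{for } s\le t\le s+W.\tag{5.2}$$

A sheet $F$ is *safe* if $K_F(X_s)$ contains no backward path with $D$ points. A flat of lower order is *safe* if it has a safe subflat in every direction $i\notin J$. Put $h:=kD$.

**Lemma 5.2.** *If $\mathbb V$ is safe, then $X_t\subset[E(t-h,t]]$ for all $s+h\le t\le s+W$.*

*Proof.* Let $I:=[E(t-h,t]]$, and let $Y$ be the set of points of $X\setminus I$ with time in $[t-h,t]$. A point of $Y$ later than $t-h$ is not in $E$ and has at most one predecessor in $I$. By (5.1), it has at least $k$ predecessors in $Y$. So if it lies in a flat $F$, it has a predecessor in $Y\cap F$.

We show by downward induction on $j$ that a safe flat $F$ of order $j$ contains no point of $Y$ with time at least $t-h+(k-j)D$. Such a point would start a backward path of $D$ steps in $Y\cap F$, with all times at least $t-h+(k-j-1)D$.

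If $j=k-1$, this contradicts (5.2) and the safety of $F$. If $j<k-1$, the path makes at least $L$ steps in some direction $i\notin J$, because $D\ge nL$. It therefore meets every subflat in direction $i$, including a safe one. This contradicts the induction hypothesis.

The case $j=0$ says that $Y_t=\varnothing$. ∎

*Proof of Theorem 3.1.* Lemma 5.1 gives $\Gamma\le L^k$, which also settles the case $k=0$. Let $k\ge1$ and $|E|<L^k$. Take $s=0$, and let $W$ exceed the time of the last error by at least $h$.

If a sheet $F$ contains fewer than $L$ errors, then $E\cap F$ is tame, so $F$ is safe by Lemma 4.2(a). By the pigeonhole principle and downward induction, every flat of order $j$ with fewer than $L^{k-j}$ errors is safe. Thus $\mathbb V$ is safe, and Lemma 5.2 gives $X_W=\mathbf 0$. The trajectory stays at $\mathbf 0$ afterwards. ∎

### 5.3 Recurrence to good configurations

At fixed noise and large $L$ the process almost never visits $\mathbf 0$, so we need a larger set of configurations from which to restart. Set

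$$A:=hL^d,\qquad M:=(A+1)L^k,\qquad W:=Mh.$$

These numbers are bounded by a polynomial in $L$.

Let $N_F(\xi):=L$ if $K_F(\xi)$ contains a backward path with $D$ points. Otherwise, let $N_F(\xi)$ be the largest number of points of $K_F(\xi)$ on a line with time in $[s,s+W]$. A configuration $\xi$ is *good* if

$$\mathbb E\,p^{-N_F(\xi)}\le C_1^L\qquad\text{for every sheet }F,\tag{5.3}$$

where $C_1$ is fixed in the next lemma. By translation invariance, this does not depend on $s$. Since $N_F$ is nondecreasing in $\xi$, subsets of good configurations are good.

**Lemma 5.3.** *For a suitable $C_1=C_1(d)$, the configuration $\mathbf 0$ is good, and $\zeta:=[E(s-h,s]]_s$ fails to be good with probability at most $\min\{1/2,Ap\}$.*

*Proof.* We have $K_F(\zeta)\subset[E(s-h,s+W]]$. By Lemmas 4.2(a) and 4.3(a),(b), for $1\le j\le L$,

$$\mathbb P(N_F(\zeta)\ge j)\le(W+h)(Cp)^L+(W+1)L^{d-1}C^Lp^j\le C_2^Lp^j,$$

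with $C_2=C_2(d)\ge1$. Hence $\mathbb E\,p^{-N_F(\zeta)}\le(L+1)C_2^L$.

The configuration $\zeta$ is independent of $E(s,s+W]$, and there are at most $2^nL^d$ sheets. Apply Markov's inequality to the conditional expectation given $\zeta$, and sum over the sheets. For large $C_1$, this shows that $\zeta$ is good with probability at least $1/2$.

In particular some configuration is good, so $\mathbf 0$ is good. Finally, $\mathbb P(\zeta\ne\mathbf 0)\le Ap$. ∎

*Proof of Theorem 3.2.* Condition on the evolution up to time $s$, and suppose that $X_s=\xi$ is good. We bound the probabilities of three events.

**Step 1: $\mathbb V$ is not safe.** Let $\theta_j$ be the largest probability that a flat of order $j$ is not safe. By (5.3), $\theta_{k-1}\le(C_1p)^L$. Subflats in a given direction are disjoint, so their safety events are independent. Thus $\theta_j\le n\theta_{j+1}^L$, which implies $n\theta_j\le(n\theta_{j+1})^L$. It follows that

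$$\theta_0\le(nC_1p)^{L^k}.$$

**Step 2: $|X_t|\ge\delta L^d$ for some $t\in[s,s+W]$.** The $L^{k-1}$ sheets with $J=\{1,\dots,k-1\}$ partition $\mathbb V$. Each level of each of them consists of $L^{d-k}$ lines. By (5.2), the event implies $\sum_FN_F(\xi)\ge\delta L^k$, where the sum runs over these sheets. The summands are independent. By (5.3), the probability is at most

$$p^{\delta L^k}\prod_F\mathbb E\,p^{-N_F(\xi)}\le(C_1p^\delta)^{L^k}.$$

**Step 3: none of the configurations $\zeta_i:=[E(s+(i-1)h,s+ih]]_{s+ih}$, $1\le i\le M$, is good.** These configurations are independent. By Lemma 5.3, the probability is at most

$$\min\{1/2,Ap\}^{(A+1)L^k}\le(2^{-A}Ap)^{L^k}\le p^{L^k}.$$

Suppose that none of the three events occurs. Then the density stays below $\delta$ during $[s,s+W]$. Moreover, Lemma 5.2 gives $X_{s+ih}\subset\zeta_i$ for all $1\le i\le M$, so the configuration is good at some time in $(s,s+W]$.

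Let $\mathcal B_s$ be the event that $X_s$ is good and one of the three events occurs. Then $\mathbb P(\mathcal B_s)\le\kappa:=(Cp^\delta)^{L^k}$. The initial configuration $\mathbf 0$ is good. If none of $\mathcal B_0,\dots,\mathcal B_{t-1}$ occurs, we can pass from one good time to the next until time $t$ is reached, and so $\tau_\delta>t$. This proves (3.1).

Summing the tail bound gives

$$\mathbb E\,\tau_\delta\ge\sum_{t\ge0}(1-t\kappa)^+\ge\frac1{2\kappa}.\tag{5.4}$$

For $\delta=1$ this is the lower bound in (3.2). The upper bound is Lemma 5.1. ∎

## 6 Tunneling and mixing times under two-sided noise

When $q>0$, a single error can destroy the persistent set of Lemma 5.1, so the upper bound needs a different construction. Throughout this section $f=f_r$ with $2\le r\le d$. We put $z:=n-k\ge2$. A zero at a positive time that is not in $E'$ has at least $z$ zeros among its predecessors.

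### 6.1 A blocking set for the zeros

Set

$$\eta:=\frac1{2n},\qquad g_i(w):=w_i-\eta\,t(w),\qquad T_0:=2dL,\qquad T:=T_0+D.$$

Then $\sum_ig_i(w)=t(w)/2$. A backward step in direction $i$ lowers $g_i$ by $1-\eta$ and raises each of the other forms by $\eta$.

Every point of $\mathbb V$ with time $t\ge T_0$ has a lift in the cone $\{g_0,\dots,g_d\ge0\}$. Indeed, we can choose the lift so that $0\le g_i<L$ for $i\ge1$, and then $g_0\ge t/2-dL\ge0$.

Let $S:=E'(0,T]$ and $I:=[S]$. Call $w\in\mathbb Z^n$ *exposed* if $\pi(w)$ has a predecessor in $I$. For $1\le t(w)\le T$, define

$$\rho(w):=\max_\gamma\big(\#\{\text{steps of }\gamma\text{ that start at an exposed point}\}-\eta\,\ell(\gamma)\big).$$

Here $\gamma$ ranges over the backward paths in $\mathbb Z^n$ that start at a time at most $T$ and end at $w$, and $\ell(\gamma)\ge0$ is the number of steps. In particular $\rho(w)\ge0$. The *blocking set* is

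$$Q:=\big\{w\in\mathbb Z^n:\ 1\le t(w)\le T,\ \ \|w\|_\infty\le T,\ \ |g_i(w)|\le n\rho(w)+1\text{ for at least }z\text{ indices }i\big\}.$$

It depends only on $E'$.

**Lemma 6.1.** *We have $\mathbb E\big[\,|Q|\,;\ S\text{ is tame}\big]\le CL^k$.*

*Proof.* Fix a backward path with $\ell\ge1$ steps. The predecessors of the starting points of its steps project to a connected set $P$ with at most $n\ell$ points. If $j$ of these starting points are exposed, then $P\cap I$ meets $j$ levels. Lemma 4.3(c) therefore gives, for $y>0$ and small $\varepsilon_0$,

$$\mathbb P(S\text{ is tame},\ \rho(w)\ge y)\le\sum_{\ell\ge1}n^\ell C^{n\ell}q^{(\eta\ell+y)/(n+2)}\le e^{-y}.\tag{6.1}$$

Next fix $y\ge1$ and a set $J$ of $z$ indices. We count the points with $\|w\|_\infty\le T$ and $|g_i(w)|\le y$ for all $i\in J$. There are at most $(2T+1)^k$ choices for the coordinates outside $J$. Given these, the identity

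$$\sum_{i\in J}g_i(w)=(1-z\eta)\,t(w)-\sum_{i\notin J}w_i$$

confines $t(w)$ to an interval of length $4zy$, since $1-z\eta\ge1/2$. Given $t(w)$, each $w_i$ with $i\in J$ lies in an interval of length $2y$. So there are at most $CL^ky^{n+1}$ such points.

Now split according to the value $j=\lfloor\rho(w)\rfloor$ and use (6.1). The expectation is at most

$$\sum_{j\ge0}e^{-j}\,CL^k\big(n(j+1)+1\big)^{n+1},$$

which is $O(L^k)$. ∎

**Lemma 6.2.** *Suppose that $\pi(Q)\subset E\cup E'$. Then, for every initial configuration, all zeros with time in $[T_0,T]$ belong to $I$.*

*Proof.* Let $Y\subset\mathbb Z^n$ be the set of lifts of the zeros outside $I$ with time in $[0,T]$. A point of $Y$ with positive time projects outside $E\cup E'$. Hence $Y\cap Q=\varnothing$. Such a point has at least $z$ predecessors in $Y$ if it is not exposed, and at least $z-1\ge1$ if it is.

Suppose that the conclusion fails. Then $Y$ contains a point with time in $[T_0,T]$ at which all the $g_i$ are nonnegative. From this point we build a backward path in $Y$. At the current point we apply the first of the following instructions that is possible.

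1. If the time is $1$, or if at least $z$ of the values $g_i$ are less than $1$, stop.
2. If the point is not exposed, step to a predecessor in $Y$ in a direction $i$ with $g_i\ge1$. Such a direction exists, because at least $z$ directions are available and fewer than $z$ of the $g_i$ are less than $1$.
3. If the point is exposed, step to any predecessor in $Y$.

Let $w$ be the final point. The initial coordinates lie in $[0,T]$ and there are fewer than $T$ steps, so $\|w\|_\infty\le T$.

We claim that $g_i(w)\ge-\rho(w)$ for every $i$. Assume that $g_i(w)<0$. Consider the part of the path that starts at the last point with $g_i\ge0$, and let $\ell$ be its number of steps. Every step in direction $i$ in this part ends with $g_i<0$. It therefore starts with $g_i<1$, so it starts at an exposed point. If there are $j$ such steps, then $g_i(w)\ge\eta\ell-j\ge-\rho(w)$, as claimed.

If at least $z$ of the values $g_i(w)$ are less than $1$, the claim gives $w\in Q$. Otherwise $t(w)=1$, so $\sum_ig_i(w)=1/2$. The claim then gives $-\rho(w)\le g_i(w)\le1/2+d\rho(w)$ for all $i$, and again $w\in Q$. This contradicts $Y\cap Q=\varnothing$. ∎

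### 6.2 Proof of the main results for two-sided noise

*Proof of Theorem 3.3.* We begin with the upper bounds. Let $\mathcal G$ be the event that $S$ is tame, $|Q|\le CL^k$ and $|I_T|\le L^d/2$. For large $C$ and small $\varepsilon_0$, each of the following events has probability at most $1/6$.

- The set $S$ is not tame. Here we use Lemma 4.3(a) and $T\le CL$.
- The set $S$ is tame and $|Q|>CL^k$. Here we use Lemma 6.1 and Markov's inequality.
- The set $S$ is tame and $|I_T|>L^d/2$. Here we use Lemma 4.3(c) for single points and Markov's inequality.

Hence $\mathbb P(\mathcal G)\ge1/2$. The event $\mathcal G$ depends only on $E'$. Given $E'$, the remaining points belong to $E$ independently with probability $p/(1-q)\ge p$. So the event

$$\mathcal A:=\mathcal G\cap\{\pi(Q)\subset E\cup E'\}$$

has probability $\alpha\ge\frac12p^{CL^k}$. On $\mathcal A$, Lemma 6.2 gives $|X_T|\ge L^d/2$ for every initial configuration. Repeating the trial in successive intervals of length $T$, we obtain

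$$\mathbb E\,\tau_{1/2}\le T/\alpha\le p^{-CL^k}.$$

On $\mathcal A$, the configuration $X_T$ does not depend on $X_0$. Indeed, suppose that two trajectories driven by the same noise disagree at a point of time $T$. By (2.1), they disagree along a backward path from that point down to time $0$. At each point of this path one of the two trajectories is zero. By Lemma 6.2, the points of the path with time in $[T_0,T]$ all lie in $I$. This contradicts Lemma 4.2(a).

The coupling inequality now gives $t_{\rm mix}\le T\lceil2/\alpha\rceil\le p^{-CL^k}$. The same argument for the dual rule gives $t_{\rm mix}\le q^{-CL^{d-k}}$. Hence $\log t_{\rm mix}\le C\Phi$.

We turn to the lower bounds. The bound on $\mathbb E\,\tau_{1/2}$ follows from (5.4) for small $\varepsilon_0$. Applying (3.1) to $f_r$ and to its dual gives

$$\mathbb P_{\mathbf 0}\big(|X_t|\ge L^d/2\big)\le t\,(C\sqrt p)^{L^k},\qquad \mathbb P_{\mathbf 1}\big(|X_t|<L^d/2\big)\le t\,(C\sqrt q)^{L^{d-k}},\tag{6.2}$$

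where the subscript denotes the initial configuration. For $t\le e^{\Phi/4}$ and small $\varepsilon_0$, both probabilities are at most $1/5$. The two laws of $X_t$ are then at distance at least $3/5$, so they cannot both be within $1/4$ of $\mu$. Thus $t_{\rm mix}\ge e^{\Phi/4}$. ∎

*Proof of Corollary 3.1.* At time $t=L\,t_{\rm mix}$, the law of the chain is within $2^{-L}$ of $\mu$. By (6.2) and Theorem 3.3,

$$\mu\big(\{\xi:|\xi|<L^d/2\}\big)\le2^{-L}+L\,p^{-CL^k}(C\sqrt q)^{L^{d-k}}.$$

This tends to zero, because $k<d-k$ and $C\sqrt q<1$. ∎

*Proof of Corollary 3.2.* Part (a) is the case $k=d/2$ of Theorems 3.1 and 3.3.

For (b), let the rule have $N\le d+2$ inputs and least one-set size $r$. A set of $r-1$ inputs is not a one-set, so its complement is a one-set of the dual rule, of size $N-r+1$. Since $d$ is even, one of $r$ and $N-r+1$ is at most $d/2+1$. Lemma 5.1 completes the proof. ∎
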